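\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tu}{\tilde u}
\newcommand{\tP}{\tilde P}

\begin{document}
\title{\bf Universality of Tail-Driven Extinction \\ for the Fast Diffusion Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We describe how extinction for the fast diffusion equation in $\R^n$, $0<m<(n-2)/n$, depends on the initial datum. Apart from a threshold case, every bounded solution that vanishes in finite time forgets either the tail or the core of its datum. In the second case, any two solutions with the same tail bound each other in the whole space, up to constant factors in their size and in the time left before extinction. Under a condition on the extinction rate, these factors tend to one. The tail is arbitrary. As an application we find the whole basin of attraction of the Barenblatt profiles among data with a Barenblatt tail. It is a convex set bounded by a sharp threshold.
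\end{abstract}

\section{Introduction}

This paper is about the way in which solutions of
\begin{equation}\label{fd}
\left\{\begin{array}{ll}
u_\tau=\nabla\cdot(u^{m-1}\nabla u),\qquad & y\in\R^n,\ \tau>0,\\[1mm]
u(y,0)=u_0(y)\ge0, & y\in\R^n,
\end{array}\right.
\end{equation}
vanish. Throughout, $n\ge3$ and $0<m<m_c:=(n-2)/n$. We write
\[
\mu:=\frac2{1-m}\in(2,n),\qquad \beta:=\frac1{n(1-m)-2},\qquad m_*:=\frac{n-4}{n-2}.
\]

The basic examples of extinction at a time $T$ are the generalized Barenblatt solutions
\[
U_{D,T}(y,\tau):=R(\tau)^{-n}\Big(D+\frac{\beta}{\mu}\,\frac{|y|^2}{R(\tau)^2}\Big)^{-\mu/2},\qquad R(\tau):=(T-\tau)^{-\beta}.
\]
For $D>0$ their maximum is a multiple of $(T-\tau)^{n\beta}$. For $D=0$ one obtains the singular solution
\[
U_{0,T}(y,\tau)=\Big(\frac{2(n-\mu)(T-\tau)}{|y|^2}\Big)^{\mu/2}.
\]
In the variables
\begin{equation}\label{resc}
t=\frac1\mu\log\frac{R(\tau)}{R(0)},\qquad x=\sqrt{\frac\beta\mu}\,\frac y{R(\tau)},\qquad v(x,t)=R(\tau)^nu(y,\tau),
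\end{equation}
the equation reads
\begin{equation}\label{FP}
v_t=\nabla\cdot(v^{m-1}\nabla v)+\mu\nabla\cdot(xv),
\end{equation}
and $U_{D,T}$ becomes the steady state $V_D(x)=(D+|x|^2)^{-\mu/2}$.

A guiding principle of the subject is that the tail of $u_0$ selects the extinction behaviour, see \cite{V}. It has been confirmed for one family of tails after another. Convergence to $V_D$ was proved in \cite{DS,BBDGV}, with rates in \cite{BBDGV,BDGV,BGV}. Fila, V\'azquez, Winkler and Yanagida \cite{FVWY} enlarged the known basin of attraction of $V_D$ for $m<m_*$ and found a continuum of convergence rates; for $m=m_*$ see \cite{FKW}. Other second-order terms in the tail produce other extinction rates and self-similar profiles \cite{FVW,DKS,HK}, as well as type II extinction \cite{CDK,Hsu}.

These results on solutions that vanish together with their tail share a hypothesis which does not concern the tail. The datum has to lie, in all of $\R^n$, below a barrier that vanishes at time $T$. Daskalopoulos and Sesum \cite{DS} showed that this hypothesis cannot just be deleted, because a solution may outlive its tail. Two questions remain. What is the basin of attraction when there is no barrier? And is the principle a general fact, valid also for tails to which no special solution is attached? We answer both.

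A \emph{datum} is a nonnegative function in $L^\infty(\R^n)$, and a \emph{bump} is a nontrivial datum with compact support. Two data have the \emph{same tail} if they agree outside a ball. Let $T[u_0]$ be the extinction time of the solution of \eqref{fd}, and let
\[
T_\infty[u_0]:=\lim_{\rho\to\infty}T\big[u_0\chi_{\{|y|>\rho\}}\big]\le T[u_0]
\]
be the extinction time of the tail. A datum with $T[u_0]<\infty$ is called
\begin{itemize}
\item \emph{tail-driven} if $T[u_0+\varphi]=T[u_0]$ for some bump $\varphi$,
\item \emph{core-driven} if $T[u_0]>T_\infty[u_0]$,
\item a \emph{threshold datum} if it is neither.
\end{itemize}
Only extinction times enter these definitions. Our main result shows that they nevertheless decide the whole behaviour near extinction.

\begin{theo}\label{main}
Let $n\ge3$ and $0<m<m_c$.
\begin{itemize}
\item[\rm(i)] Let $u_0$ and $\tu_0$ be tail-driven data with the same tail. Then both solutions vanish at $T:=T_\infty[u_0]$, and there is $K>1$ such that
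\begin{equation}\label{H}
\frac1K\,u\Big(y,T-\frac sK\Big)\le\tu(y,T-s)\le K\,u(y,T-Ks),\qquad y\in\R^n,
\end{equation}
for all sufficiently small $s>0$.
\item[\rm(ii)] If $u_0$ is core-driven, then for each $\tau\in(T_\infty[u_0],T[u_0])$ there are $c,C>0$ such that
\[
c(1+|y|)^{2-n}\le u^m(y,\tau)\le C(1+|y|)^{2-n},\qquad y\in\R^n.
\]
\item[\rm(iii)] Let $T[u_0]<\infty$ and let $\varphi$ be a bump. Then $u_0+\lambda\varphi$ is a threshold datum for at most one $\lambda\ge0$. If $u_0$ is tail-driven, such a value $\lambda_*\in(0,\infty)$ exists, and $u_0+\lambda\varphi$ is tail-driven for $0\le\lambda<\lambda_*$ and core-driven for $\lambda>\lambda_*$.
\end{itemize}
\end{theo}

\noindent{\bf Remarks.} (1) Part (i) is the principal assertion. The tail need not be radial or monotone, and it need not have an asymptotic expansion. The difference $\tu_0-u_0$ need not be small. Part (ii) says that a core-driven solution acquires the decay of a solution with compactly supported data, whatever its tail was. Examples of this were given in \cite{DS}.

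\noindent(2) If $|u_\tau|\le Cu/(T-\tau)$ near $T$, then \eqref{H} gives $cu\le\tu\le C'u$ near $T$. This is a global Harnack principle, with an arbitrary reference solution in place of a Barenblatt solution.

\noindent(3) Every datum with $u_0\le U_{0,T}(\cdot,0)$ and $T[u_0]=T$ is tail-driven, by comparison.

\medskip
The next theorem gives conditions under which no trace of the core survives. Put
\[
\kappa:=\sqrt{2(n-\mu)},\qquad \alpha_c:=\beta(\mu+2\kappa-2)=n\beta-\tfrac12\beta(\kappa-2)^2 .
\]
For $m<m_*$ we have $2<\kappa<n-\mu$, and $\alpha_c<n\beta$ is the lower end of the range of extinction exponents in \cite{FVW}.

\begin{theo}\label{exact}
In the situation of Theorem~\ref{main}\,{\rm(i)}, assume one of the following:
\begin{itemize}
\item[\rm(i)] $\omega(s):=\sup_{0<\sigma\le s}\sigma^{-n\beta}\|u(\cdot,T-\sigma)\|_\infty\to0$ as $s\to0$;
\item[\rm(ii)] $m<m_*$, $u_0\le U_{0,T}(\cdot,0)$ outside a ball, and $\|u(\cdot,T-s)\|_\infty=O(s^\alpha)$ for some $\alpha>\alpha_c$.
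\end{itemize}
Then \eqref{H} holds with $K=K(s)\to1$ as $s\to0$. In case {\rm(i)} one has $K(s)\le1+C\omega(Cs)^{1/(2n\beta)}$.
\end{theo}

Under these assumptions, if $u$ converges locally uniformly to a self-similar profile after rescaling, then $\tu$ converges to the same profile. So the convergence to self-similar profiles proved in \cite{HK} extends to all tail-driven data with the tails considered there. The bound on $K(s)$ is useful for type II extinction. If $\|u(\cdot,T-s)\|_\infty$ decays faster than every power of $s$, and $|u_\tau|/u$ is bounded by some power of $1/s$, it gives $\tu/u\to1$ uniformly. Section~\ref{opt} shows that a condition on the rate is needed.

Finally we return to the Barenblatt profiles. Fix $D,T>0$, and let $\X$ be the set of all continuous positive $u_0$ with
\[
u_0(y)-U_{D,T}(y,0)=o(|y|^{-\mu-2})\qquad\mbox{as }|y|\to\infty .
\]
The order $|y|^{-\mu-2}$ is the one at which $D$ appears in the tail.

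\begin{theo}\label{basin}
Let $n\ge3$, $0<m<m_c$, $u_0\in\X$, and let $v$ be given by \eqref{resc}. The following are equivalent:
\begin{itemize}
\item[\rm(a)] $u_0$ is tail-driven;
\item[\rm(b)] $v$ is bounded in $\R^n\times(0,\infty)$;
\item[\rm(c)] $v(\cdot,t)/V_{D'}\to1$ uniformly as $t\to\infty$, for some $D'>0$.
\end{itemize}
The data with these properties form a convex set, and $D'=D$ if $m\le m_*$. If {\rm(a)} holds, $m<m_*$, and
\[
|v(x,0)-V_D(x)|\le c|x|^{-l}\quad\mbox{for }|x|\ge1,\qquad \mu+2<l<\frac{n+\mu+2}2,
\]
then
\begin{equation}\label{rate}
\sup_{x\in\R^n}|v(x,t)-V_D(x)|\le Ce^{-(l-\mu-2)(n-l)t},\qquad t\ge0 .
\end{equation}
\end{theo}

Estimate \eqref{rate} is \cite[Theorem 1.1\,(i)]{FVWY}, where it is proved under the assumption $0<v(\cdot,0)\le V_\delta$ for some $\delta\in(0,D)$ in place of (a). We show that this assumption is satisfied after a finite time exactly when (a) holds. With Theorem~\ref{main}\,(iii) we obtain the following picture along any half-line $u_0+\lambda\varphi$ in $\X$ that starts in the basin. For $\lambda<\lambda_*$ there is convergence to a Barenblatt profile. At $\lambda=\lambda_*$ the solution still vanishes at time $T$, but $v$ is unbounded. For $\lambda>\lambda_*$ the solution lives beyond $T$.

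The proofs rest on Lemma~\ref{sub}, which says that the Newtonian potential of a solution is subadditive jointly in the datum and in $\tau^{1/(1-m)}$. This turns an upper bound for the extinction time of one solution into pointwise bounds for all solutions on a segment of data that ends at it. Potentials are a classical tool for nonlinear diffusion, see \cite{P,HP,DS}. A model for the convex basin and its threshold is the work of Lions \cite{L} on heat equations with a convex source. We are not aware of an earlier occurrence of the joint inequality or of \eqref{H}.

Section~2 collects the estimates for potentials. Theorems~\ref{main}, \ref{exact} and \ref{basin} are proved in Sections~3, 4 and 5. In Section~6 we discuss what remains open.

\section{Preliminaries}

Set $\gamma:=\mu/2=1/(1-m)>1$. We use the following standard facts.
\begin{itemize}
\item[(F1)] Every nonnegative $u_0\in L^1_{loc}(\R^n)$ generates a unique global strong solution $u\in C([0,\infty);L^1_{loc})$. The comparison principle holds, and $\int(u-\tu)_+$ is nonincreasing in time \cite{HP}. If $u_0$ is bounded, then $\|u(\cdot,\tau)\|_\infty$ is nonincreasing, and for $\tau>0$ the solution is locally H\"older continuous \cite{DGV} and smooth where it is positive. In this case $u$ is, for $\tau>0$, the locally uniform increasing limit of the solutions with data $u_0\chi_{\{|y|<\rho\}}$.
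\item[(F2)] The function $\tau\mapsto\tau^{-\gamma}u(y,\tau)$ is nonincreasing \cite{BC}.
\item[(F3)] One has $T[u_0]\le C_0\|u_0\|_{n(1-m)/2}^{1-m}$ with $C_0=C_0(n,m)$, see \cite{BC2,V}. By interpolation,
\[
T[u_0]\le C_0\|u_0\|_\infty^{1/(n\beta)}\|u_0\|_1^{2/n}.
\]
\end{itemize}

Let $\N f\in[0,\infty]$ be the Newtonian potential of $f\ge0$, so that $-\Delta\N f=f$. The potential of a bump lies between two positive multiples of $(1+|y|)^{2-n}$. For the solution with datum $u_0$ we put
\[
P(\cdot,\tau)=P[u_0](\cdot,\tau):=\N u(\cdot,\tau),
\]
and we write $\tP$ for $P[\tu_0]$. The scaling of the equation gives, for $\lambda>0$,
\begin{equation}\label{scal}
P[\lambda u_0](y,\lambda^{1/\gamma}\tau)=\lambda P[u_0](y,\tau),\qquad T[\lambda u_0]^\gamma=\lambda T[u_0]^\gamma .
\end{equation}

\begin{lem}\label{pot}
For every datum,
\begin{equation}\label{int}
P(y,\tau)=\frac1m\int_\tau^\infty u^m(y,\sigma)\,d\sigma .
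\end{equation}
If $T[u_0]<\infty$, then $P$ is bounded and continuous on $\R^n\times[0,\infty)$, and for $\tau>0$ it is a classical solution of
\begin{equation}\label{dual}
mP_\tau+(-\Delta P)^m=0 .
\end{equation}
\end{lem}

\begin{proof}
Let $Q$ be the right-hand side of \eqref{int}, and suppose first that $u_0$ has compact support. Then $T[u_0]<\infty$ by (F3), and integration of \eqref{fd} in time gives $-\Delta Q(\cdot,\tau)=u(\cdot,\tau)$. Since $u(\cdot,\sigma)$ is bounded in $L^1\cap L^\infty$, the function $Q(\cdot,\tau)$ is continuous and belongs to $L^{1/m}$, while $P(\cdot,\tau)$ is continuous and tends to zero at infinity. The harmonic function $P-Q$ therefore vanishes, by the mean value property. Monotone convergence gives \eqref{int} for all data. The remaining claims follow from \eqref{int} and the H\"older continuity of $u=-\Delta P$.
\end{proof}

The function $b=U_{0,S}(\cdot,0)$ will be called a \emph{singular datum}. For it, $T[b]=S$ and
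\[
P[b](y,\tau)=C(n,m)\,(S-\tau)_+^\gamma\,|y|^{2-\mu},
\]
which solves \eqref{dual} for $y\ne0$. Positive multiples of singular data are singular data.

\begin{lem}\label{comp}
Let $\Psi:\R^n\times[0,\tau_*]\to[0,\infty]$ be continuous. Where $\Psi$ is finite and $\tau>0$, assume that it is twice differentiable in $y$ and differentiable in $\tau$, with
\[
-\Delta\Psi\ge0,\qquad m\Psi_\tau+(-\Delta\Psi)^m\ge0 .
\]
If $u_0$ is a datum with $\N u_0\le\Psi(\cdot,0)$, then $P[u_0]\le\Psi$.
\end{lem}

\begin{proof}
By monotone convergence we may assume that $u_0$ has compact support. Then $P\le\N u_0\to0$ as $|y|\to\infty$. Let $\eps>0$. If $P-\Psi-\eps\tau$ is positive somewhere, it attains its maximum at a point where $\tau>0$ and $\Psi<\infty$. At this point $P_\tau\ge\Psi_\tau+\eps$ and $-\Delta P\ge-\Delta\Psi$. Hence $mP_\tau+(-\Delta P)^m\ge m\eps$, contrary to \eqref{dual}.
\end{proof}

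We come to the key inequality.

\begin{lem}\label{sub}
Let $a$ and $b$ be data with finite extinction times, where $b$ may also be singular. Let $u_0$ be a datum with $\N u_0\le\N a+\N b$. Then
\begin{equation}\label{key}
P[u_0](y,\tau)\le P[a](y,\tau_1)+P[b](y,\tau_2)\qquad\mbox{whenever }\ \tau^\gamma\ge\tau_1^\gamma+\tau_2^\gamma .
\end{equation}
In particular,
\begin{equation}\label{Tsub}
T[u_0]^\gamma\le T[a]^\gamma+T[b]^\gamma .
\end{equation}
\end{lem}

\begin{proof}
By continuity and monotonicity in time, we may assume that $\tau_1,\tau_2>0$ and $\tau^\gamma=\tau_1^\gamma+\tau_2^\gamma$. If $b$ is singular, we may also assume $\tau_2<T[b]$. Put $c_i:=\tau_i/\tau$ and
\[
\Psi(y,\sigma):=P[a](y,c_1\sigma)+P[b](y,c_2\sigma),\qquad 0\le\sigma\le\tau .
\]
Let $A$ and $B$ be the values of the solutions with data $a$ and $b$ at $(y,c_1\sigma)$ and $(y,c_2\sigma)$, respectively. Then $-\Delta\Psi=A+B$, and H\"older's inequality gives
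\[
-m\Psi_\sigma=c_1A^m+c_2B^m\le(c_1^\gamma+c_2^\gamma)^{1-m}(A+B)^m=(-\Delta\Psi)^m .
\]
Lemma~\ref{comp} at $\sigma=\tau$ yields \eqref{key}. For \eqref{Tsub}, take $\tau_1=T[a]$ and $\tau_2=T[b]$.
\end{proof}

By \eqref{scal} and \eqref{Tsub}, the functional $T[\,\cdot\,]^\gamma$ is convex, and it is monotone with respect to the order of potentials. We shall also use \eqref{key} with $\tau_1=0$ and with a later initial time. If $u$ and $\tu$ are two solutions, $T[u_0]<\infty$ and $\tau\ge0$, this gives
\begin{equation}\label{delay}
\tP(\cdot,\tau+\sigma)\le P(\cdot,\tau)\qquad\mbox{for }\ \sigma\ge T\big[(\tu-u)_+(\cdot,\tau)\big].
\end{equation}

The last lemma of this section leads from potentials back to solutions.

\begin{lem}\label{back}
For every $K>1$ there is $M=M(K,m)>K$, with $M=1+O(\sqrt{K-1})$ as $K\to1$, that has the following property. Let $T[u_0]=T[\tu_0]=T$ and $0<Ms\le T/(\mu+1)$. If
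\[
P(y,T-\sigma)\le\tP(y,T-K\sigma),\qquad \tP(y,T-\sigma)\le P(y,T-K\sigma)
\]
for $0<\sigma\le Ms/K$, then $u(y,T-s)\le M\tu(y,T-Ms)$, and the same holds with $u$ and $\tu$ exchanged.
\end{lem}

\begin{proof}
We omit $y$. The function $\sqrt\sigma\,(T-\sigma)^\gamma$ increases for $0<\sigma\le T/(\mu+1)$. By (F2), $\sqrt\sigma\,u(T-\sigma)$ and $\sqrt\sigma\,\tu(T-\sigma)$ are nondecreasing on this interval. Put
\[
L:=1+\sqrt{K-1},\qquad A:=KL\Big(\frac{KL-1/K}{L-1}\Big)^{1/m},\qquad M:=A^2\ge KL .
\]
Then $M$ behaves as stated when $K\to1$. By \eqref{int},
\begin{align*}
(L-1)s\,L^{-m/2}u^m(T-s)&\le m\big(P(T-Ls)-P(T-s)\big)\\
&\le m\big(\tP(T-KLs)-\tP(T-s/K)\big)\\
&\le(KL-1/K)\,s\,(K^2L)^{m/2}\,\tu^m(T-KLs).
\end{align*}
Hence $u(T-s)\le A\tu(T-KLs)\le A\sqrt M\,\tu(T-Ms)=M\tu(T-Ms)$.
\end{proof}

\section{Two-sided bounds for arbitrary tails}

We first prove a statement that is more general than Theorem~\ref{main}\,(i), because it also allows the tail to change. It says that the extinction behaviour depends only on the order of magnitude of the gap between $u_0$ and a majorant with the same extinction time.

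\begin{lem}\label{harnack}
Let $u_0$ and $\tu_0$ be data with $T[u_0]=T\in(0,\infty)$. Let $b$ be a datum, possibly singular, with $T[b]\le T$. Assume that for some $\theta\in(0,1)$
\begin{equation}\label{gap}
\theta(\N b-\N u_0)\le\N b-\N\tu_0\le\frac1\theta(\N b-\N u_0)\qquad\mbox{in }\R^n\setminus\{0\}.
\end{equation}
Then $T[\tu_0]=T$, and \eqref{H} holds for small $s$, with $K$ depending only on $\theta$ and $m$.
\end{lem}

\begin{proof}
Condition \eqref{gap} means that
\[
\N\tu_0\le\theta\N u_0+(1-\theta)\N b,\qquad \N u_0\le\theta\N\tu_0+(1-\theta)\N b .
\]
By \eqref{scal} and \eqref{Tsub}, the first inequality gives $T[\tu_0]\le T$. The second one then gives $T^\gamma\le\theta T[\tu_0]^\gamma+(1-\theta)T^\gamma$. So $T[\tu_0]=T$.

Now apply \eqref{key} to the data $\theta u_0$ and $(1-\theta)b$, at the times $\theta^{1/\gamma}\tau_1$ and $(1-\theta)^{1/\gamma}T$. The second potential vanishes at that time. Therefore
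\[
\tP(y,\tau)\le\theta P(y,\tau_1)\qquad\mbox{if }\quad T^\gamma-\tau^\gamma=\theta(T^\gamma-\tau_1^\gamma),\quad 0\le\tau_1\le T .
\]
Here $(T-\tau_1)/(T-\tau)\to1/\theta$ as $\tau\to T$. Consequently, for every $K>1/\theta$,
\begin{equation}\label{shift}
\tP(\cdot,T-s)\le P(\cdot,T-Ks)\qquad\mbox{for all small }s .
\end{equation}
The same holds with $P$ and $\tP$ exchanged, and Lemma~\ref{back} gives \eqref{H}.
\end{proof}

Note that the proof of \eqref{shift} uses only $\N\tu_0\le\theta\N u_0+(1-\theta)\N b$.

\begin{proof}[Proof of Theorem~\ref{main}]
For $\rho>0$ write $u_0=a+\psi$, where $a:=u_0\chi_{\{|y|>\rho\}}$.

(i) Choose a bump $\varphi$ such that $b:=u_0+\varphi$ satisfies $T[b]=T[u_0]$. The functions $\N b-\N u_0=\N\varphi$ and $\N b-\N a=\N(\varphi+\psi)$ are potentials of bumps, so each is bounded by a multiple of the other. Thus Lemma~\ref{harnack} applies to the pair $u_0,a$. It shows that $T[a]=T[u_0]$ for every $\rho$, whence $T[u_0]=T_\infty[u_0]$. It also gives \eqref{H} for this pair. The same argument applies to $\tu_0$, and for large $\rho$ it produces the same $a$. Combining the two estimates, we obtain \eqref{H} with the product of the two constants.

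(ii) Choose $\rho$ and $\tau_1$ with $T[a]<\tau_1<\tau$. By \eqref{key},
\[
P(y,\tau_1)\le P[a](y,\tau_1)+P[\psi](y,0)=\N\psi(y)\le C(1+|y|)^{2-n}.
\]
Since $u(\cdot,\tau)\not\equiv0$, we also have $P(y,\tau)\ge c(1+|y|)^{2-n}$. Finally, \eqref{int} and (F2) give $c'P(y,\tau)\le u^m(y,\tau)\le C'P(y,\tau_1)$ with constants independent of $y$.

(iii) All the data $u_0+\lambda\varphi$ have the same $T_\infty$. If one of them is a threshold datum, then adding a bump increases its extinction time, so all later ones are core-driven.

Let $u_0$ be tail-driven, with $T[u_0+\varphi_0]=T[u_0]$. By \eqref{scal} and \eqref{Tsub}, the function $F(\lambda):=T[u_0+\lambda\varphi]^\gamma$ is nondecreasing and Lipschitz, and $F(\lambda)\ge\lambda T[\varphi]^\gamma\to\infty$. It is constant near $0$, because $\lambda\N\varphi\le\N\varphi_0$ for small $\lambda$. Let $[0,\lambda_*]$ be the set where $F=F(0)$. For $\lambda<\lambda_*$ the datum is tail-driven by definition. For $\lambda>\lambda_*$ it is core-driven, since $F(0)=T_\infty[u_0]^\gamma$ by (i). At $\lambda_*$ it is not core-driven. Nor is it tail-driven, for otherwise $F$ would stay constant beyond $\lambda_*$.
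\end{proof}

\section{Exact asymptotics}

The idea of this section is to regard the difference of two solutions at time $T-s$ as a new datum. If its own extinction time is $o(s)$, then by \eqref{delay} it can delay the solution only by $o(s)$.

\subsection{Extinction at the Barenblatt rate or faster}

The following lemma will be needed in Section~5. It makes no assumption on the tail.

\begin{lem}\label{stable}
If $T=T[u_0]\in(0,\infty)$ and $\|u(\cdot,T-s)\|_\infty\le C_1s^{n\beta}$ for $0<s\le T$, then $u_0$ is tail-driven.
\end{lem}

\begin{proof}
Put $A:=4^{\gamma+1/m}\,2^{n\beta}C_1$ and $s_j:=2^{-j}T$. Let $\tu_0=u_0+\varphi$, where the bump $\varphi$ satisfies
\[
\|\varphi\|_\infty\le C_1T^{n\beta},\qquad C_0A^{1/(n\beta)}\|\varphi\|_1^{2/n}\le\frac14 .
\]
We prove by induction that $\|\tu(\cdot,T-s_j)\|_\infty\le As_j^{n\beta}$. This implies $T[\tu_0]=T$.

The case $j=0$ is clear. Assume the bound for some $j$. By (F1) and (F3), the datum $(\tu-u)(\cdot,T-s_j)$ has extinction time at most $s_j/4$. So \eqref{delay} and \eqref{int} give
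\[
m\tP(\cdot,T-3s_j/4)\le mP(\cdot,T-s_j)\le C_1^ms_j^{1+mn\beta}.
\]
For $T-3s_j/4\le\tau\le T-s_{j+1}$ we have $\tau\ge T/4$, and hence $\tu(\cdot,T-s_{j+1})\le4^\gamma\tu(\cdot,\tau)$ by (F2). Using \eqref{int} once more, we get
\[
\frac{s_j}4\,4^{-m\gamma}\,\tu^m(\cdot,T-s_{j+1})\le C_1^ms_j^{1+mn\beta}.
\]
This is the bound for $j+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact} in case {\rm(i)}]
Let $s$ be small. By Theorem~\ref{main}\,(i), both $u(\cdot,T-\sigma)$ and $\tu(\cdot,T-\sigma)$ are bounded by $C\omega(Cs)\sigma^{n\beta}$ for $0<\sigma\le2s$. Their difference is bounded in $L^1$ by $\|u_0-\tu_0\|_1$. By (F3), its positive and negative parts have extinction times at most $\delta\sigma$, where $\delta:=C'\omega(Cs)^{1/(n\beta)}$. Now \eqref{delay} gives
\[
\tP\big(\cdot,T-(1-\delta)\sigma\big)\le P(\cdot,T-\sigma),\qquad 0<\sigma\le2s,
\]
and the same with $P$ and $\tP$ exchanged. We use Lemma~\ref{back} with $K=1/(1-\delta)$, so that $M=1+O(\sqrt\delta)\le2$. Applied at $s$ and at $s/M$, it yields \eqref{H} with the constant $M$.
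\end{proof}

\subsection{Slower extinction}

Here the mass of the difference is no longer a good enough measure of its size, and we use a barrier for its potential. The barrier requires the solution to be almost below $U_{0,T}$. This is not known in advance and is obtained by continuation.

\begin{proof}[Proof of Theorem~\ref{exact} in case {\rm(ii)}]
Write $U:=U_{0,T}$. Choose $\rho$ so large that $u_0=\tu_0\le U(\cdot,0)$ for $|y|>\rho$, and split $u_0=a+\psi$ as in Section~3. Let $u^\lambda$ and $P^\lambda$ be the solution and the potential with datum $a+\lambda\psi$. As in the proof of Theorem~\ref{main}, there is $\eps>0$ such that $T[a+\lambda\psi]=T$ for $0\le\lambda\le1+\eps$. By comparison,
\begin{equation}\label{uzero}
u^0\le U,\qquad \|u^0(\cdot,T-s)\|_\infty\le Cs^\alpha .
\end{equation}
For $0\le\lambda\le1$ let
\[
k(\lambda):=\inf\big\{K>1:\ P^\lambda(\cdot,T-s)\le P^0(\cdot,T-Ks)\mbox{ for all small }s\big\}.
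\]
We show that $k(1)=1$, using only \eqref{uzero}. The same argument then applies to $\tu_0$. Since $P^0\le P$ and $P^0\le\tP$, the theorem follows from Lemma~\ref{back}.

The function $k$ is nondecreasing and $k(0)=1$. For $\lambda<\lambda'$ we have
\[
a+\lambda'\psi=\theta(a+\lambda\psi)+(1-\theta)\big(a+(1+\eps)\psi\big),\qquad\theta=\frac{1+\eps-\lambda'}{1+\eps-\lambda}.
\]
Hence $k(\lambda')\le k(\lambda)/\theta$ by \eqref{shift}, and $k$ is continuous. It is therefore enough to find $\eta>0$ such that
\begin{equation}\label{jump}
k(\lambda)<1+\eta\quad\Longrightarrow\quad k(\lambda)=1 .
\end{equation}

Assume $k(\lambda)<1+\eta$. By Lemma~\ref{back} and \eqref{uzero}, there is $s_1>0$ such that
\begin{equation}\label{near}
u^\lambda(\cdot,T-s)\le M^{1+\gamma}U(\cdot,T-s),\qquad u^\lambda(\cdot,T-s)\le Cs^\alpha,\qquad 0<s\le s_1 .
\end{equation}
Here $M$ depends only on $\eta$ and $m$, and $M\to1$ as $\eta\to0$. Let $Z:=P^\lambda-P^0$. Then $-\Delta Z=u^\lambda-u^0\ge0$, and \eqref{int} shows that $0\le Z\le\N\psi\le C(1+|y|)^{2-n}$. Since $U^{m-1}=|y|^2/(\kappa^2(T-\tau))$, it follows from \eqref{near} that
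\[
Z_\tau=-\frac{(u^\lambda)^m-(u^0)^m}m\le\frac{M^{m-2}|y|^2}{\kappa^2(T-\tau)}\,\Delta Z,\qquad y\ne0,\quad T-s_1\le\tau<T .
\]
The corresponding linear equation is solved by
\[
\overline Z:=B(T-\tau)^q|y|^{2-\mu-\kappa},\qquad q:=M^{m-2}\,\frac{(\mu+\kappa-2)(n-\mu-\kappa)}{\kappa^2}.
\]
Because $0<\mu+\kappa-2<n-2$, we have $Z\le\overline Z$ at $\tau=T-s_1$ if $B$ is large. Moreover, $\overline Z\to\infty$ as $y\to0$, and $Z\to0$ as $|y|\to\infty$. The maximum principle gives $Z\le\overline Z$ for $T-s_1\le\tau<T$. On the other hand, $Z(\cdot,T-s)\le Cs^{1+m\alpha}$ by \eqref{int} and \eqref{near}. Dividing both bounds by $\N U(\cdot,T-s)=Cs^\gamma|y|^{2-\mu}$, we find
\begin{equation}\label{two}
\frac{Z}{\N U}(y,T-s)\le C\min\Big\{\big(s^{\beta_1}|y|\big)^{-\kappa},\ \big(s^{\beta_2}|y|\big)^{\mu-2}\Big\},
\end{equation}
where $\beta_1:=(\gamma-q)/\kappa$ and $\beta_2:=\alpha/\mu-1/2$. Using $n-\mu=\kappa^2/2$ and $\beta=\mu/\kappa^2$, we see that as $M\to1$,
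\[
\beta_1\to\frac{\mu+2\kappa-2}{\kappa^2}-\frac12=\frac{\alpha_c}\mu-\frac12<\beta_2 .
\]
Fix $\eta$ so small that $\beta_1<\beta_2$. This choice does not depend on $\lambda$.

We use the first bound in \eqref{two} for $|y|\ge s^{-(\beta_1+\beta_2)/2}$ and the second one elsewhere. It follows that $Z(\cdot,T-s)\le\delta(s)\,\N U(\cdot,T-s)$ with $0<\delta(s)\to0$. The singular datum $\delta(s)U(\cdot,T-s)$ has extinction time $\delta(s)^{1-m}s$. By \eqref{Tsub}, the extinction time of $(u^\lambda-u^0)(\cdot,T-s)$ is then $o(s)$, and \eqref{delay} gives $k(\lambda)=1$. This proves \eqref{jump}.
\end{proof}

\subsection{Optimality}\label{opt}

Without a condition on the rate, $K$ cannot be taken close to $1$ in Theorem~\ref{main}. Let $u_0=\min\{1,U_{0,T}(\cdot,0)\}$ and $\tu(y,\tau)=2^\mu u(2y,\tau)$. Both data lie between $U_{D,T}(\cdot,0)$, for large $D$, and $U_{0,T}(\cdot,0)$. So they are tail-driven, and they have the same tail. Suppose that \eqref{H} holds with $K(s)\to1$. In view of (F2), it then holds for each fixed $K>1$ and small $s$, and at $y=0$ we obtain
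\[
u(0,T-s)\le2^{-\mu}K\,u(0,T-Ks).
\]
Iterating this with $K$ close to $1$ contradicts $u(0,T-s)\ge U_{D,T}(0,T-s)=cs^{n\beta}$.

For $m>m_*$, condition (i) of Theorem~\ref{exact} cannot be weakened to boundedness of $\omega$. Indeed, by \cite[Theorem 1.1]{DS}, adding a small bump to $U_{D,T}(\cdot,0)$ changes the limit profile to $V_{D'}$ with $D'<D$.

\section{The basin of attraction of Barenblatt profiles}

Let $u_0\in\X$. As in the construction of barriers in \cite{FVWY}, we write
\[
p:=v^{m-1}=r^2+\zeta,\qquad r=|x| .
\]
The function $\zeta_0:=\zeta(\cdot,0)$ is continuous and tends to $D$ at infinity. With $D_1:=\sup\zeta_0$, comparison gives $v\ge V_{D_1}$. Hence $v$ is a positive classical solution, continuous up to $t=0$, and $T[u_0]\ge T$. Also $T[u_0]<\infty$, since $u_0$ lies below a singular datum. Equation \eqref{FP} becomes
\begin{equation}\label{zeta}
\zeta_t=p\,\Delta\zeta-\mu x\cdot\nabla\zeta-\frac\mu2|\nabla\zeta|^2,\qquad -r^2<\zeta\le D_1 .
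\end{equation}
For smooth positive functions $B$ on $\R^n\times[0,\infty)$ we put
\[
\M B:=B_t-p\,\Delta B+\mu x\cdot\nabla B-\frac\mu2|\zeta-D|\,\frac{|\nabla B|^2}B .
\]
This operator is positively homogeneous, and $\M(B_1+B_2)\ge\M B_1+\M B_2$ by the Cauchy--Schwarz inequality.

\begin{lem}\label{bar}
If $\M B\ge0$ and $|\zeta_0-D|\le B(\cdot,0)$, then $|\zeta-D|\le B$. In particular, $\zeta$ is bounded. If $\zeta_0-D=O(r^{-k})$ for some $k>0$, then $\zeta(\cdot,t)-D=O(r^{-k})$ for each $t>0$.
\end{lem}

\begin{proof}
Both $p$ and $|\zeta-D|$ are at most $C(1+r^2)$. Hence, for every real $k$, the function $E_k:=e^{\Lambda t}(1+r^2)^{-k/2}$ satisfies $\M E_k>0$ if $\Lambda=\Lambda(k)$ is large. Let $\hat B:=B+\delta E_{-4}$ with $\delta>0$. Then $\M\hat B>0$, and $|\zeta-D|<\hat B$ at $t=0$ and for large $r$. At a first point of contact, \eqref{zeta} would give
\[
\hat B_t\le p\,\Delta\hat B-\mu x\cdot\nabla\hat B+\frac\mu2|\nabla\hat B|^2,
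\]
that is, $\M\hat B\le0$. So there is no contact, and we let $\delta\to0$. For the last two claims, take for $B$ a constant or a multiple of $E_k$.
\end{proof}

\begin{lem}\label{low}
If $m<m_*$ and $v$ is bounded, then $\zeta(\cdot,t)\to D$ uniformly as $t\to\infty$.
\end{lem}

\begin{proof}
We have $p\ge c_0>0$ and $n-2>\mu$. Since $\zeta$ is bounded, there are $r_0,c>0$ such that $(n-2)p/r^2\ge\mu+c$ for $r\ge r_0$. Let $g$ be smooth, bounded and nondecreasing, with $g(r)=e^{Jr^2}-1$ for $r\le r_0$, where $J:=\mu/(2c_0)$. Put $h(r):=\int_0^rg(\sigma)\,d\sigma/\sigma$. Then
\[
p\,\Delta h-\mu rh'=p\Big(\frac{g'}r+\frac{(n-2)g}{r^2}\Big)-\mu g .
\]
This is at least $\mu$ for $r\le r_0$, and at least $cg(r_0)$ for $r\ge r_0$. Since $(1+r^2)h'^2$ is bounded, the function $B_1:=e^{-\eta t-\delta h}$ satisfies
\[
\frac{\M B_1}{B_1}=-\eta+\delta(p\,\Delta h-\mu rh')-\delta^2\Big(p+\frac\mu2|\zeta-D|\Big)h'^2\ge0,
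\]
provided that first $\delta>0$ and then $\eta>0$ are chosen small. Given $\eps>0$, we have $|\zeta_0-D|\le\eps+AB_1(\cdot,0)$ for large $A$. Lemma~\ref{bar} yields $|\zeta-D|\le\eps+Ae^{-\eta t}$.
\end{proof}

In the remaining range we identify the limit by $L^1$ contraction, as was done for trapped data in \cite{DS}.

\begin{lem}\label{high}
If $m\ge m_*$ and $v$ is bounded, then $\zeta(\cdot,t)$ converges locally uniformly to a constant $D'>0$. If $m=m_*$, then $D'=D$.
\end{lem}

\begin{proof}
Now $n-2\le\mu$, and again $p\ge c_0>0$. Let $\Omega$ be the set of all limits of $\zeta(\cdot,t_j+\cdot)$ in $C^{2,1}_{loc}(\R^n\times\R)$ with $t_j\to\infty$. By interior parabolic estimates, $\Omega$ is nonempty, compact and invariant under time shifts. Its elements solve the equation in \eqref{zeta}. Let $h(r):=\sqrt{\log r}$. Whenever $|p-r^2|\le\sup|\zeta|$, we have
\begin{equation}\label{hh}
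p\,\Delta h-\mu rh'+\frac\mu2h'^2\le-\frac1{4(\log r)^{3/2}}+\frac C{r^2}<0\qquad\mbox{for }r\ge r_0,
\end{equation}
if $r_0>1$ is large. Put
\[
S:=\limsup_{t\to\infty}\max_{r\le r_0}\zeta,\qquad I:=\liminf_{t\to\infty}\min_{r\le r_0}\zeta .
\]

For $0<\delta\le1$, the maximum of $\bar\zeta(x,0)-\delta h(r)$ over $\bar\zeta\in\Omega$ and $r\ge r_0$ is attained. By the invariance of $\Omega$, it is also a maximum in time. If it were attained at some $r>r_0$, we would get $0=\bar\zeta_t\le\delta(p\,\Delta h-\mu rh')<0$, where $p=r^2+\bar\zeta$. So it is attained at $r=r_0$. Letting $\delta\to0$, we obtain $\bar\zeta\le S$ everywhere, for all $\bar\zeta\in\Omega$. The same argument for the minimum of $\bar\zeta+\delta h$, with the full inequality \eqref{hh}, gives $\bar\zeta\ge I$.

Some $\bar\zeta\in\Omega$ attains the value $S$ at time $0$. By the strong maximum principle, $\bar\zeta(\cdot,0)\equiv S$. Thus $S\ge c_0$, and $v(\cdot,t_j)\to V_S$ locally uniformly along a sequence $t_j\to\infty$. The same is true of $I$. It remains to show that $S=I$.

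If $m>m_*$, then $|v-V_S|\le C(1+r)^{-\mu-2}\in L^1(\R^n)$, so $\|v(\cdot,t_j)-V_S\|_1\to0$. This norm is nonincreasing in $t$ by (F1) and \eqref{resc}. Hence $I=S$.

If $m=m_*$, the difference of two distinct Barenblatt profiles is not integrable. For $0<\eps<D$, the functions $(v-V_{D-\eps})_+$ and $(V_{D+\eps}-v)_+$ have compact support at $t=0$, so they remain bounded in $L^1$. Fatou's lemma gives $I\ge D-\eps$ and $S\le D+\eps$. Hence $I=S=D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{basin}]
Let $\tu_0:=\min\{u_0,U_{D/2,T}(\cdot,0)\}$. This datum has the same tail as $u_0$, and $U_{D_1,T}\le\tu\le U_{D/2,T}$. So it is tail-driven with extinction time $T$. If (a) holds, Theorem~\ref{main}\,(i) gives $T[u_0]=T$ and
\[
u(\cdot,T-s)\le K\,U_{D/2,T}(\cdot,T-Ks)\le Cs^{n\beta}
\]
for small $s$, which is (b). Conversely, (b) implies $T[u_0]=T$, and then (a) follows from Lemma~\ref{stable}.

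Clearly (c) implies (b). If (b) holds, then $\zeta$ is bounded and converges locally uniformly to some $D'>0$, by Lemmas~\ref{bar}--\ref{high}, with $D'=D$ for $m\le m_*$. Since
\[
\Big(\frac v{V_{D'}}\Big)^{m-1}=1+\frac{\zeta-D'}{r^2+D'},
\]
we obtain (c).

Next, suppose that $u_0^1,u_0^2\in\X$ satisfy $T[u_0^i+\varphi_i]=T$ with bumps $\varphi_i$. Every convex combination of $u_0^1+\varphi_1$ and $u_0^2+\varphi_2$ has extinction time at most $T$, while all data in $\X$ have extinction time at least $T$. So the convex combinations of $u_0^1$ and $u_0^2$ are tail-driven.

Finally, under the assumptions for \eqref{rate}, Lemma~\ref{low} provides a time $t_1$ with $0<v(\cdot,t_1)\le V_{D/2}$. Lemma~\ref{bar} with $k=l-\mu-2$ gives $|v(x,t_1)-V_D(x)|\le C|x|^{-l}$ for $|x|\ge1$. Now \cite[Theorem 1.1\,(i)]{FVWY}, applied from time $t_1$ on, yields \eqref{rate}.
\end{proof}

\section{Comments}

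Condition (a) of Theorem~\ref{basin} is necessary and sufficient, but we have no formula for the threshold $\lambda_*$. An explicit sufficient condition follows from \eqref{Tsub}. A datum $u_0\in\X$ belongs to the basin if
\[
\N u_0\le\N U_{0,T}(\cdot,0)-c(1+|y|)^{2-n}\qquad\mbox{for some }c>0 .
\]
This allows $u_0$ to exceed $U_{0,T}(\cdot,0)$ by an arbitrarily large factor on small sets.

We have not determined the extinction profiles of core-driven or threshold solutions. Theorem~\ref{main}\,(ii) reduces the first problem to the one for rapidly decaying data. There one expects the self-similar solutions of the second kind described by King \cite{K}; see \cite{GP} for radial solutions and \cite{dPS} for $m=(n-2)/(n+2)$. For nontrivial threshold solutions, Lemma~\ref{stable} shows that $(T-\tau)^{-n\beta}u$ is unbounded, whatever the tail. Their exact rate is open.

The range $m\le0$, which is included in \cite{FVWY}, is not covered here. In that range $\mu\le2$, so the Barenblatt solutions have no Newtonian potential, and Lemma~\ref{sub} would need a renormalized form.

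\end{document}
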